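# A short proof of the Morris–Riordan theorem on random cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Riordan estimated the probability that the set of copies of $K_r$ in $G(n,p)$ is exactly a prescribed set. They deduced this from general upper and lower bounds for symmetric hypergraphs. We give a short proof of both general bounds, under weaker hypotheses, and of the result for cliques of fixed size. In place of their second-order expansion we prove one first-order estimate and use it twice. The only non-trivial result that we quote is Harris's inequality.

## 1. Introduction

### The setting

Let $X$ be a finite set, and let $X_p$ contain each element of $X$ independently with probability $p\in(0,1)$. Let $E_1,\dots,E_N$, with $N\ge2$, be distinct $s$-element subsets of $X$. We assume that this hypergraph is *symmetric*: for all $i,j$, some automorphism maps $E_i$ to $E_j$. Put
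$$A_i=\{E_i\subseteq X_p\},\qquad I=\{i: A_i\text{ holds}\},\qquad \pi=p^s,\qquad \mu=\pi N .$$
The problem is to estimate $\mathbb P(I=Y)$ for a given $Y\subseteq[N]$.

Write $A_Y=\bigcap_{k\in Y}A_k$, $R(Y)=\bigcup_{k\in Y}E_k$ and $t(Y)=s|Y|-|R(Y)|$, so that
$$\mathbb P(A_Y)=\pi^{|Y|}p^{-t(Y)}.$$
Indices $i\neq j$ are *neighbours*, written $i\sim j$, if $E_i\cap E_j\ne\emptyset$. An *$m$-cluster* is a set of $m$ indices that is connected under $\sim$. Let $\Delta_m$ be the expected number of $m$-clusters contained in $I$, and set
$$\Lambda=\sum_{i<j}\bigl(\mathbb P(A_i\cap A_j)-\pi^2\bigr),\qquad \phi=\max_{i\ne k}\mathbb P(A_i\mid A_k).$$
Note that $\pi\le\phi\le p$. In the notation of [5], $\Lambda=\Delta_2-\Delta_2^0$.

We use the same error quantities as [5].

- $Q_2(Y)$ is the number of $2$-clusters contained in $Y$.
- $Q_3(Y)$ is the sum of $\mathbb P(A_i\mid A_k)$ over ordered triples $(k,l,i)$ that form a $3$-cluster and have $k,l\in Y$.
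- $Q_4(Y)$ is the sum of $\mathbb P(A_i\cap A_j\mid A_k\cap A_l)$ over ordered quadruples of distinct indices with $k\sim i\sim j\sim l$, $\;i\not\sim l$, $\;j\not\sim k$ and $k,l\in Y$.
- $C(Y)=\sum_{i\in J(Y)}p^{|E_i\setminus R(Y)|}$, where $J(Y)$ is the set of $i\notin Y$ with at least two neighbours in $Y$.

Finally, define
$$M(Y)=\pi^{|Y|}(1-\pi)^{N-|Y|}\,p^{-t(Y)}\exp\Bigl(-\Bigl(\frac{2|Y|}{\mu}-1\Bigr)\Lambda\Bigr),$$
$$\eta(Y)=\Bigl(1+\frac{|Y|}{\mu}\Bigr)\bigl(\Delta_3+\phi\Delta_2+\pi^2N\bigr)+\phi Q_2(Y)+Q_3(Y)+Q_4(Y).$$

**Theorem 1.** *Let $\delta>0$ and $Y\subseteq[N]$. The following hold with implicit constants depending only on $\delta$.*

*(a) If $\pi\le1-\delta$, then $\mathbb P(I=Y)\le M(Y)\,e^{O(\eta(Y))}$.*

*(b) If $p\le1-\delta$ and $\mathbb P(I=Y)>0$, then $\mathbb P(I=Y)=M(Y)\,e^{O(\eta(Y)+C(Y))}$.*

For cliques, take $X=E(K_n)$ and let the $E_i$ be the edge sets of the $N=\binom nr$ copies of $K_r$. Then $s=\binom r2$, the set $I$ is the hypergraph of $r$-cliques of $G(n,p)$, and
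$$\Lambda=\frac12\sum_{h=2}^{r-1}\binom nr\binom rh\binom{n-r}{r-h}\pi^2\bigl(p^{-\binom h2}-1\bigr).$$
Let $\mu_{r+1}$ be the expected number of copies of $K_{r+1}$ in $G(n,p)$.

**Theorem 2.** *For each $r\ge5$ there is $\gamma>0$ such that the following holds. If $p\le n^{-2/r+\gamma}$ and $\omega=\omega(n)\to\infty$, then there is a family $\mathcal G$ with $\mathbb P(I\in\mathcal G)\to1$ such that, for every $Y\in\mathcal G$,*
$$\mathbb P(I=Y)=\pi^{|Y|}(1-\pi)^{N-|Y|}\,p^{-t(Y)}\,e^{-\Lambda+O(\omega\mu_{r+1}+n^{-\gamma})}.$$

### Previous work

These are the main results of Morris and Riordan [5]. Theorem 2 is their Theorem 1.1. Parts (a) and (b) of Theorem 1 contain their Theorems 4.1 and 5.1. They assume in addition that $|Y|=O(\mu)$ and $\phi\Delta_2=O(\Delta_3)$, and then $O(\eta(Y))$ is exactly their error term. For (b) they also assume $\Delta_2^0\le\mu/4$, which we do not need. I know of no proof of these results other than the one in [5].

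Earlier, Riordan [7] and Heckel [3] found one-sided couplings between the clique hypergraph and a binomial random hypergraph. For $Y=\emptyset$, the inequalities of Harris [2] and of Janson, Łuczak and Ruciński [4] give a first-order estimate. Mousset, Noever, Panagiotou and Samotij [6] extended this to all orders under sparseness assumptions, building on an argument of Boppana and Spencer [1].

### What is new

The contribution is the proof. Morris and Riordan write $\mathbb P(I=Y)$ as a product of conditional probabilities, in an order depending on $Y$, and expand the main factors to second order. This leaves five sums to estimate (their Claims 4.6–4.10). Two of these are each split into three more and handled by inclusion–exclusion and a subadditivity lemma. The lower bound then requires a second pass through the argument.

We observe that both correction terms in $M(Y)$ come from the same first-order estimate. Conditioning on $A_k$, which we call *planting* $k$, raises the expected number of other events that hold by $\lambda=2\Lambda/\mu$. Lemma 4 says that this multiplies the probability that none of them holds by about $e^{-\lambda}$.

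- Planting all of $Y$ gives the factor $e^{-\lambda|Y|}$.
- Planting a single $k$ gives, by Bayes' formula, the probability of $A_k$ conditional on the failure of the earlier events. Multiplying over $k$ gives the factor $e^{\Lambda}$.

No second-order inclusion–exclusion is needed, and the upper and lower bounds come out together.

For Theorem 2 we also prove directly that $\mathbb E\,C(I)\le3\cdot2^s\Delta_3$. This replaces the "star-clusters" of [5, Lemma 5.2], whose bound involves all of $\Delta_3,\dots,\Delta_{s+1}$.

From [5] we keep the idea of sorting indices by their number of neighbours in $Y$, the way the error quantities arise from this, and the counting of clusters one clique at a time. We do not revisit the further applications in [5], to large cliques and to $K_r$-factors.

## 2. Proof of Theorem 1

Harris's inequality [2] concerns any product measure on the subsets of $X$. It says that two increasing events, or two decreasing events, are non-negatively correlated. Equivalently, an increasing and a decreasing event are non-positively correlated.

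Let $D_S$ be the event that no $A_i$ with $i\in S$ holds. Write $\mathbb P_Y=\mathbb P(\,\cdot\mid A_Y)$ and $\mathbb P_k=\mathbb P_{\{k\}}$. The measure $\mathbb P_Y$ is again a product measure, in which the elements of $R(Y)$ have probability $1$.

For $i\ne k$ put $w_{ki}=\mathbb P_k(A_i)-\pi$, and put $w_{kk}=0$. These weights are symmetric and non-negative, and they vanish unless $i\sim k$. Write
$$w(Y,S)=\sum_{k\in Y}\sum_{i\in S}w_{ki}.$$
By symmetry, the following three sums do not depend on $k$, so averaging over $k$ evaluates them:
$$\lambda:=\sum_i w_{ki}=\frac{2\Lambda}{\mu},\qquad a:=\sum_{i\sim k}\mathbb P_k(A_i)=\frac{2\Delta_2}{\mu},\qquad c:=\sum_{(i,j)}\mathbb P_k(A_i\cap A_j)=\frac{6\Delta_3}{\mu}.$$
The last sum is over ordered pairs $(i,j)$ for which $\{i,j,k\}$ is a $3$-cluster. Our unit of error is
$$\varepsilon=c+\phi a+\pi,\qquad\text{which satisfies}\qquad(\mu+|Y|)\,\varepsilon\le6\,\eta(Y).$$
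In the expansion of $a^2$, the diagonal terms sum to at most $\phi a$. By Harris's inequality the other terms sum to at most $c$. Also $\lambda\le a$ and $\phi\le\max\{a,\pi\}$. Hence
$$\lambda\le a\le\sqrt\varepsilon\qquad\text{and}\qquad\phi\le\sqrt\varepsilon. \tag{1}$$

We begin with a conditional form of the Harris and Janson bounds. The proof is the standard one of Boppana and Spencer [1]; see also [8].

**Lemma 3.** *Let $\mathbb P^*$ be a product measure, and let $T,U\subseteq[N]$ be disjoint, with $\mathbb P^*(A_i)\le\theta<1$ for all $i\in T\cup U$. Put*
$$m=\sum_{i\in T}\mathbb P^*(A_i),\qquad\Gamma=\sum_{i\in T}\ \sum_{j\in T\cup U,\ j\sim i}\mathbb P^*(A_i\cap A_j).$$
*Then*
$$-\frac m{1-\theta}\le\log\mathbb P^*(D_T\mid D_U)\le-m+\Gamma.$$

*Proof.* By Harris's inequality, all the events on which we condition have positive probability, and $\mathbb P^*(D_T\mid D_U)\ge\prod_{i\in T}(1-\mathbb P^*(A_i))$. The lower bound follows from $\log(1-x)\ge-x/(1-x)$.

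For $i\in T$, let $V=U\cup\{j\in T:j<i\}$, and let $W$ be the set of non-neighbours of $i$ in $V$. Then
$$\begin{aligned}\mathbb P^*(A_i\mid D_V)\ge\mathbb P^*(A_i\cap D_V\mid D_W)&\ge\mathbb P^*(A_i\mid D_W)-\sum_{j\in V\setminus W}\mathbb P^*(A_i\cap A_j\mid D_W)\\&\ge\mathbb P^*(A_i)-\sum_{j\in V\setminus W}\mathbb P^*(A_i\cap A_j).\end{aligned}$$
The last step uses the independence of $A_i$ and $D_W$, and Harris's inequality. Now $\mathbb P^*(D_T\mid D_U)$ is the product over $i\in T$ of $1-\mathbb P^*(A_i\mid D_V)$, so the upper bound follows from $1-x\le e^{-x}$. ∎

The key step is to apply this with and without planting, and divide.

**Lemma 4 (planting).** *Let $Y,S\subseteq[N]$ be disjoint, and suppose that each $i\in S$ has at most one neighbour in $Y$. Then*
$$-\frac{\varepsilon|Y|}{1-\phi}-Q_4(Y)\ \le\ \log\frac{\mathbb P_Y(D_S)}{\mathbb P(D_S)}+w(Y,S)\ \le\ \frac{\varepsilon|Y|}{1-\pi}+Q_4(Y).$$

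*Proof.* Let $T$ be the set of $i\in S$ that have a neighbour in $Y$, and let $U=S\setminus T$. Planting $Y$ does not affect $D_U$, so
$$\frac{\mathbb P_Y(D_S)}{\mathbb P(D_S)}=\frac{\mathbb P_Y(D_T\mid D_U)}{\mathbb P(D_T\mid D_U)}. \tag{2}$$
Let $m_1,\Gamma_1$ be the quantities of Lemma 3 for $\mathbb P_Y$, and let $m_0,\Gamma_0$ be those for $\mathbb P$. If $i\in T$ has the neighbour $k\in Y$, then $\mathbb P_Y(A_i)=\mathbb P_k(A_i)\le\phi$. Therefore
$$m_1-m_0=w(Y,S)\qquad\text{and}\qquad m_0\le m_1\le a|Y|.$$

Consider a term $\mathbb P_Y(A_i\cap A_j)$ of $\Gamma_1$, and let $k$ be the neighbour of $i$ in $Y$. If $j$ has no neighbour in $Y\setminus\{k\}$, the term equals $\mathbb P_k(A_i\cap A_j)$, which is a term of the sum defining $c$. Otherwise the unique neighbour of $j$ in $Y$ is some $l\ne k$. The term then equals $\mathbb P(A_i\cap A_j\mid A_k\cap A_l)$, which is a term of $Q_4(Y)$. Thus
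$$\Gamma_0\le\Gamma_1\le c|Y|+Q_4(Y).$$

Apply Lemma 3 to the right side of (2), with $\theta=\phi$ in the numerator and $\theta=\pi$ in the denominator. This gives
$$-\frac{\phi m_1}{1-\phi}-\Gamma_0\ \le\ \log\frac{\mathbb P_Y(D_S)}{\mathbb P(D_S)}+m_1-m_0\ \le\ \frac{\pi m_0}{1-\pi}+\Gamma_1 .$$
The lemma follows, since $\pi m_0\le\phi m_1\le\phi a|Y|$ and $\phi a+c\le\varepsilon$. ∎

When $|Y|=1$, the condition on neighbours is automatic and $Q_4(Y)=0$. This case already gives a second-order estimate for the unplanted measure.

**Lemma 5.** *If $\pi\le1-\delta$, then for every $S\subseteq[N]$,*
$$\log\mathbb P(D_S)=|S|\log(1-\pi)+\frac\pi2\,w(S,S)+O(\mu\varepsilon).$$

*Proof.* Fix $k\in S$, and put
$$S_k=\{i\in S:i<k\},\qquad x_k=w(\{k\},S_k),\qquad\rho_k=\frac{\mathbb P_k(D_{S_k})}{\mathbb P(D_{S_k})}.$$
We have $0\le\rho_k\le1$ by Harris's inequality, and $0\le x_k\le\sqrt\varepsilon$ by (1). We claim that
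$$\rho_k=1-x_k+O(\varepsilon).$$
If $\varepsilon>1/4$, this follows from the bounds just stated. If $\varepsilon\le1/4$, then $\phi\le1/2$ by (1), so Lemma 4 with $Y=\{k\}$ gives $|\log\rho_k+x_k|\le2\varepsilon$. The claim follows because $x_k^2\le\varepsilon$.

By Bayes' formula, $\mathbb P(A_k\mid D_{S_k})=\pi\rho_k$. Since $\pi\le\varepsilon$,
$$\log(1-\pi\rho_k)=\log(1-\pi)+\pi(1-\rho_k)+O(\pi^2)=\log(1-\pi)+\pi x_k+O(\pi\varepsilon).$$
Now sum over $k\in S$, using $\mathbb P(D_S)=\prod_{k\in S}(1-\pi\rho_k)$ and $\sum_{k\in S}x_k=w(S,S)/2$. ∎

**Proof of Theorem 1.** Put $J=J(Y)$ and $S=[N]\setminus(Y\cup J)$. Then $\mathbb P(I=Y)=\mathbb P(A_Y)\,\mathbb P_Y(D_S\cap D_J)$, so Harris's inequality gives
$$\prod_{i\in J}\bigl(1-p^{|E_i\setminus R(Y)|}\bigr)\ \le\ \frac{\mathbb P(I=Y)}{\pi^{|Y|}p^{-t(Y)}\,\mathbb P_Y(D_S)}\ \le\ 1. \tag{3}$$
In case (b), no $E_i$ with $i\in J$ is contained in $R(Y)$, because $\mathbb P(I=Y)>0$. Each factor on the left is then at least $\delta$, and so the product is at least $e^{-C(Y)/\delta}$.

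By Lemmas 4 and 5,
$$\log\mathbb P_Y(D_S)\le|S|\log(1-\pi)+\frac\pi2\,w(S,S)-w(Y,S)+O(\eta(Y)). \tag{4}$$
In case (b) we have $\phi\le p\le1-\delta$, so the same lemmas give (4) with equality.

It remains to evaluate the three main terms of (4). Let
$$q=\sum_{k\in Y}\ \sum_{i\in J,\ i\sim k}\mathbb P_k(A_i).$$
Clearly $\pi|J|\le q\le a|Y|$ and $w(Y,J)\le q$. Also $q\le Q_3(Y)$, since in each term $i$ has a second neighbour $l\in Y$. Every row of the symmetric matrix $(w_{ki})$ sums to $\lambda$, and $\Lambda=\pi N\lambda/2$. Hence, using (1),
$$\begin{aligned}
0&\le|S|\log(1-\pi)-(N-|Y|)\log(1-\pi)\le\pi|J|/\delta\le Q_3(Y)/\delta,\\[2pt]
0&\le\Lambda-\tfrac\pi2\,w(S,S)\le\pi\lambda\bigl(|Y|+|J|\bigr)\le(\pi a+a^2)|Y|\le2\varepsilon|Y|,\\[2pt]
0&\le\lambda|Y|-w(Y,S)=w(Y,Y)+w(Y,J)\le2\phi Q_2(Y)+Q_3(Y).
\end{aligned}$$
So the right side of (4) equals
$$(N-|Y|)\log(1-\pi)+\Lambda-\lambda|Y|+O(\eta(Y)).$$
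Since $\lambda=2\Lambda/\mu$, substituting into (3) proves both (a) and (b). ∎

## 3. Proof of Theorem 2

We bound the expectation of the error in Theorem 1(b) and apply Markov's inequality. The first lemma holds in the general setting.

**Lemma 6.** *We have*
$$\mathbb E\,Q_2(I)=\Delta_2,\qquad\mathbb E\,Q_3(I)\le6\Delta_3,\qquad\mathbb E\,Q_4(I)\le24\Delta_4,\qquad\mathbb E\,C(I)\le3\cdot2^s\Delta_3.$$

*Proof.* The first three statements follow from linearity of expectation. For $Q_3$ we also use $\mathbb P(A_i\mid A_k)\le\mathbb P(A_i\mid A_k\cap A_l)$.

For $F\subseteq E_i$, let $B_{i,F}$ be the event that $F\subseteq X_p$ and that $i$ has at least two neighbours $k\in I$ with $E_k\cap E_i\subseteq F$. This event does not depend on the elements of $E_i\setminus F$. If $i\in J(I)$, then $B_{i,F}$ holds for $F=E_i\cap R(I)$, and $i$ contributes $p^{|E_i\setminus F|}$ to $C(I)$. Hence
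$$\mathbb E\,C(I)\le\sum_i\sum_{F\subseteq E_i}\mathbb P(B_{i,F})\,p^{|E_i\setminus F|}=\sum_i\sum_{F\subseteq E_i}\mathbb P(B_{i,F}\cap A_i).$$
On the event $B_{i,F}\cap A_i$, the index $i$ lies in a $3$-cluster contained in $I$. So the last sum is at most $2^s\cdot3\Delta_3$. ∎

From now on we consider copies of $K_r$, with $r\ge3$ fixed and $n$ large. Implicit constants may depend on $r$. Put
$$\beta=\max_{2\le h\le r-1}n^{r-h}p^{\,s-\binom h2}.$$

**Lemma 7.** *If $\beta\le1$, then*
$$\Delta_2=O(\mu\beta),\qquad\Delta_3=O\bigl(\mu\beta^2+p^2\mu\beta+\mu_{r+1}\bigr),\qquad\Delta_4=O(\Delta_3).$$

*Proof.* Condition on the presence of at most three given cliques, and let $V$ be the union of their vertex sets. There are $O(n^{r-h})$ sets of $r$ vertices that meet $V$ in exactly $h$ vertices. Each spans a clique with conditional probability at most $p^{s-\binom h2}$. So the conditional expected number of such cliques is $O(\beta)$ for $2\le h\le r-1$, and $O(1)$ for $h=r$. This gives $\Delta_2=O(\mu\beta)$. It also gives $\Delta_4=O(\Delta_3)$, since every $4$-cluster arises by adding a neighbour to a $3$-cluster.

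Label the vertex sets in a $3$-cluster as $V_1,V_2,V_3$, with $|V_1\cap V_2|$ as large as possible. The first two cliques then form a $2$-cluster. By the previous paragraph, the $3$-clusters with $V_3\not\subseteq V_1\cup V_2$ contribute $O(\beta\Delta_2)$ to $\Delta_3$.

Otherwise $V_3\subseteq V_1\cup V_2$ has $u\ge1$ vertices in $V_1\setminus V_2$ and $v\ge1$ vertices in $V_2\setminus V_1$. The $uv$ edges between these vertices lie in neither of the first two cliques. So the clusters with $uv\ge2$ contribute $O(p^2\Delta_2)$. If $u=v=1$, then $|V_1\cap V_3|=r-1$, and hence $|V_1\cap V_2|=r-1$ by the choice of labelling. The union of the three cliques is then a copy of $K_{r+1}$, and these clusters contribute $O(\mu_{r+1})$. ∎

**Proof of Theorem 2.** Let $p\le n^{-2/r+\gamma}$. For $2\le h\le r-1$ we have
$$n^{r-h}p^{\,s-\binom h2}\le n^{-(r-h)(h-1)/r+s\gamma}\qquad\text{and}\qquad(r-h)(h-1)\ge r-2.$$
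Therefore, if $\gamma$ is small enough,
$$\mu\le n^{1+s\gamma}\qquad\text{and}\qquad\beta\le n^{2/r-1+s\gamma}\le1. \tag{5}$$

Put $Z(Y)=\eta(Y)+C(Y)+\lambda\bigl||Y|-\mu\bigr|$. Since $\Lambda-\lambda|Y|=-\Lambda-\lambda(|Y|-\mu)$, Theorem 1(b) gives
$$\mathbb P(I=Y)=\pi^{|Y|}(1-\pi)^{N-|Y|}\,p^{-t(Y)}\,e^{-\Lambda+O(Z(Y))} \tag{6}$$
whenever $\mathbb P(I=Y)>0$. To bound $\mathbb E\,Z(I)$, note three facts.

- We have $\phi\le p^{r-1}\le p^2$, because each of two distinct $r$-cliques has a vertex outside the other.
- We have $\pi^2N=\pi\mu\le p^r\mu=O(\mu_{r+1})$.
- We have $\lambda\le2\Delta_2/\mu=O(\beta)$ and $\operatorname{Var}|I|\le\mu+2\Delta_2=O(\mu)$. So $\lambda\,\mathbb E\bigl||I|-\mu\bigr|=O(\beta\sqrt\mu)$.

Together with $\mathbb E|I|=\mu$ and Lemmas 6 and 7, these give
$$\mathbb E\,Z(I)=O(\xi),\qquad\text{where}\quad\xi=\mu_{r+1}+\mu\beta^2+p^2\mu\beta+\beta\sqrt\mu. \tag{7}$$

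Let $\mathcal G$ be the family of all $Y$ with $\mathbb P(I=Y)>0$ and $Z(Y)\le\omega\,\mathbb E\,Z(I)$. By Markov's inequality, $\mathbb P(I\in\mathcal G)\ge1-1/\omega$. For $Y\in\mathcal G$, the error in (6) is $O(\omega\xi)$.

By (5), the last three terms of $\xi$ are at most
$$n^{4/r-1+O(\gamma)},\qquad n^{-2/r+O(\gamma)},\qquad n^{2/r-1/2+O(\gamma)}$$
respectively. For $r\ge5$ and $\gamma$ small enough, each is at most $n^{-2\gamma}$. We may assume that $\omega\le n^\gamma$, and then $\omega\xi=O(\omega\mu_{r+1}+n^{-\gamma})$, as required. ∎

**Remark.** The assumption $r\ge5$ was used only in the last paragraph. For $r=3$ we have $\beta=np^2$, and (7) gives $\xi=O\bigl(n^5p^7+\sqrt{n^5p^7}\bigr)$ when $\mu\ge1$. For $r=4$ we have $\beta=\max\{np^3,n^2p^5\}$, and (7) gives $\xi=O(n^3p^6+n^8p^{16})$. These are the error terms found for these two cases in [5, Theorem 6.2].

## References

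[1] R. Boppana and J. Spencer, A useful elementary correlation inequality, *J. Combin. Theory Ser. A* **50** (1989), 305–307.

[2] T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* **56** (1960), 13–20.

[3] A. Heckel, Random triangles in random graphs, *Random Structures Algorithms* **59** (2021), 616–621.

[4] S. Janson, T. Łuczak and A. Ruciński, An exponential bound for the probability of nonexistence of a specified subgraph in a random graph, in *Random Graphs '87*, Wiley, 1990, 73–87.

[5] R. Morris and O. Riordan, Random cliques in random graphs revisited, arXiv:2504.00964 (2025).

[6] F. Mousset, A. Noever, K. Panagiotou and W. Samotij, On the probability of nonexistence in binomial subsets, *Ann. Probab.* **48** (2020), 493–525.

[7] O. Riordan, Random cliques in random graphs and sharp thresholds for $F$-factors, *Random Structures Algorithms* **61** (2022), 619–637.

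[8] O. Riordan and L. Warnke, The Janson inequalities for general up-sets, *Random Structures Algorithms* **46** (2015), 391–395.
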